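\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tmix}{\mathrm{t}_{\mathrm{mix}}}
\newcommand{\wmix}{\mathrm{w}_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cpi}[1]{C_{\mathrm{P}}(#1)}
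\newcommand{\hatcpi}[1]{\widehat{C}_{\mathrm{P}}(#1)}

\title{A Harnack approach to the cutoff phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pedrotti and Salez \cite{PS25} bounded the mixing window of the Langevin
dynamics and of the Proximal Sampler for an arbitrary log-concave target, and
deduced cutoff under the product condition. We give a shorter proof of both
estimates, which uses neither entropy nor transport inequalities. The spectral
gap produces a large set of good starting points, a variance bound shows that
the process is probably close to this set, and Wang's Harnack inequality shows
that points close to a good point are good. The argument is the same in
continuous and discrete time. It also yields smaller constants, a better
dependence on the precision, and a wider class of initializations.
\end{abstract}

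\tableofcontents

\section{Introduction}

This note is about the time that a sampling algorithm needs to go from being
barely mixed to being almost perfectly mixed. We fix once and for all a
\emph{log-concave} target
\[
\pi(\dd x) \;=\; e^{-V(x)}\,\dd x\ \in\ \pp(\R^d),
\qquad V\in C^2(\R^d)\ \text{convex},
\]
and we consider two Markov processes that converge to it. For a Markov kernel
$K$, we write $Kf$ and $\mu K$ for its action on functions and on measures.

\subsection{The Langevin dynamics}

Let $B$ be a standard Brownian motion in $\R^d$. The \emph{Langevin dynamics}
is the diffusion
\begin{equation}\label{eq:LD}
\dd X_t \;=\; -\nabla V(X_t)\,\dd t+\sqrt2\,\dd B_t .
\end{equation}
We denote its semigroup by $(P_t)_{t\ge0}$, and we set $\mu_t:=\mu_0P_t$ for a
given initialization $\mu_0\in\pp(\R^d)$. The distance
$\TV(\mu_t,\pi):=\sup_A|\mu_t(A)-\pi(A)|$ is a right-continuous function of
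$t$ which decreases to $0$. The \emph{mixing time} and, for
$\eps\in(0,\frac12)$, the width of the \emph{mixing window} are
\begin{equation}\label{eq:mix}
\begin{split}
\tmix(\mu_0,\eps) &\;:=\; \min\{t\ge0:\ \TV(\mu_t,\pi)\le\eps\},\\
\wmix(\mu_0,\eps) &\;:=\; \tmix(\mu_0,\eps)-\tmix(\mu_0,1-\eps).
\end{split}
\end{equation}

\subsection{The Proximal Sampler}

Fix a step size $h>0$, and let $\gamma_{x,h}$ be the Gaussian law with mean $x$
and covariance $hI_d$. The \emph{Proximal Sampler} of Lee, Shen and Tian
\cite{LST21} is the Markov chain with kernel $P:=GQ$, where the forward step
$G$ and the backward step $Q$ are
\begin{equation}\label{eq:PS}
G(x,\cdot)\;:=\;\gamma_{x,h},
\qquad
Q(y,\dd x)\;\propto\;\exp\Big(-V(x)-\frac{|x-y|^2}{2h}\Big)\,\dd x .
\end{equation}
These are the two conditional laws of the measure $\pi(\dd x)G(x,\dd y)$, so
$\pi P=\pi$. We set $\mu_k:=\mu_0P^k$, and we use the definitions
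\eqref{eq:mix} with integer times.

\subsection{Main results}

The \emph{Poincar\'e constant} $\cpi{\mu}$ of $\mu\in\pp(\R^d)$ is the least
$C\in[0,\infty]$ such that $\Var_\mu(f)\le C\int|\nabla f|^2\,\dd\mu$ for all
smooth $f$. It is finite for the target $\pi$ \cite{Bob99}. For measures other
than $\pi$, we will only need the \emph{spread constant} \cite{ABS98}
\[
S(\mu)\;:=\;\sup\big\{\Var_\mu(\varphi):\ \varphi\colon\R^d\to\R
\text{ bounded and $1$-Lipschitz}\big\}.
\]
Mollifying $\varphi$ shows that $S(\mu)\le\cpi{\mu}$.

\begin{theorem}[Mixing window of the Langevin dynamics]\label{th:LD}
Let $\mu_0\in\pp(\R^d)$, $\eps\in(0,\frac12)$ and $t_0:=\tmix(\mu_0,1-\eps)$.
Then
\begin{align*}
\wmix(\mu_0,\eps)
&\;\le\; 2\sqrt{\frac{\cpi{\pi}\,\big(S(\mu_0)+2t_0\big)}{\eps}}
+\frac{\cpi{\pi}}{2}\log\frac{2}{\eps^3}\\
&\;\le\; \frac{2}{\eps}\Big(\cpi{\pi}+\sqrt{\cpi{\pi}\cpi{\mu_0}}
+\sqrt{\cpi{\pi}\,t_0}\Big).
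\end{align*}
\end{theorem}

In discrete time, we follow \cite{PS25} and write
$\hatcpi{\mu}:=1+\cpi{\mu}/h$.

\begin{theorem}[Mixing window of the Proximal Sampler]\label{th:PS}
Let $h>0$, $\mu_0\in\pp(\R^d)$, $\eps\in(0,\frac12)$ and
$k_0:=\tmix(\mu_0,1-\eps)$. Then
\begin{align*}
\wmix(\mu_0,\eps)
&\;\le\; 4\sqrt{\frac{\hatcpi{\pi}\,\big(S(\mu_0)/h+2k_0\big)}{\eps}}
+\hatcpi{\pi}\log\frac{2}{\eps^3}+2\\
&\;\le\; \frac{4}{\eps}\Big(\hatcpi{\pi}+\sqrt{\hatcpi{\pi}\hatcpi{\mu_0}}
+\sqrt{\hatcpi{\pi}\,k_0}\Big).
\end{align*}
\end{theorem}

The second lines are Theorems~1.1 and~1.4 of \cite{PS25}, with the prefactors
$3/\eps$ and $6/\eps$ lowered to $2/\eps$ and $4/\eps$. The first lines are
finite for every $\mu_0$ with a second moment, even when $\cpi{\mu_0}=\infty$.
The cutoff criteria of \cite{PS25} follow as usual.

\begin{corollary}[Cutoff]\label{cor:cutoff}
Let $d$, $\pi$, $\mu_0$ and $h$ depend on a parameter $n\to\infty$. Suppose
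that, for some $\eps\in(0,1)$,
\[
\frac{\tmix(\mu_0,\eps)}{\cpi{\pi}+\sqrt{\cpi{\pi}\cpi{\mu_0}}}
\;\longrightarrow\;\infty
\]
for the Langevin dynamics, or that the same holds with
$\widehat C_{\mathrm P}$ in place of $C_{\mathrm P}$ for the Proximal Sampler.
Then the process has a cutoff: $\tmix(\mu_0,1-\delta)/\tmix(\mu_0,\delta)\to1$
for all $\delta\in(0,1)$.
\end{corollary}

For the Langevin dynamics started at a point, a window estimate of this type
was first obtained by Salez \cite{Sal25}, through a differential inequality
between entropy and varentropy. Pedrotti and Salez \cite{PS25} reached general
initializations and the Proximal Sampler by passing from total variation to the
Wasserstein distance, then to relative entropy, and then back to total
variation. These three passages rest on their W-TV transport inequality, on a
parabolic regularization estimate, and on an entropic mixing bound from
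\cite{Sal24}. Pedrotti \cite{Ped26} adapted this scheme to some negatively
curved targets, and to initializations with no Poincar\'e inequality. More
recently, Pedrotti and Salez \cite{PS26} gave a short $\chi^2$ argument which
bounds the window by $\frac32\log(1/\eps)\sup_t\cpi{\mu_t}$. This settles the
positively curved case, but it does not give Theorem~\ref{th:LD}: under mere
convexity, $\cpi{\mu_t}$ can grow linearly in $t$ up to the mixing time.

We keep from \cite{PS25} the idea of restarting at time $\tmix(\mu_0,1-\eps)$
and of balancing a smoothing period against a relaxation period. The three
passages above, however, are replaced by the following single statement about
bounded test functions. In particular, the W-TV inequality is neither used nor
reproved here.

\begin{theorem}[Mixing from a small overlap]\label{th:overlap}
Let $(P_t)_{t\in\T}$ be a Markov semigroup on $\R^d$ which preserves $\pi$,
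where $\T=[0,\infty)$ or $\T=\N$. Suppose that there are $\tau,\kappa>0$ such
that, for all bounded measurable $f$, all positive $t\in\T$ and all
$x,y\in\R^d$,
\begin{align}
\Var_\pi(P_tf) &\;\le\; e^{-t/\tau}\,\Var_\pi(f),
\tag{G}\label{G}\\
\big(P_tf(x)\big)^2 &\;\le\; e^{|x-y|^2/(\kappa t)}\,P_t(f^2)(y).
\tag{H}\label{H}
\end{align}
Let $\eps\in(0,1)$ and let $\mu\in\pp(\R^d)$ satisfy $\TV(\mu,\pi)\le1-\eps$.
Then $\TV(\mu P_{r+s},\pi)\le\eps$ for all $r,s\in\T$ such that
\[
r\;\ge\;\rho
\quad\text{and}\quad
s\;\ge\;\rho+\tau\log\frac{2}{\eps^3},
\qquad\text{where}\quad
\rho\;:=\;2\sqrt{\frac{\tau S(\mu)}{\kappa\,\eps}}.
\]
\end{theorem}

Condition \eqref{G} is a spectral gap, and \eqref{H} is the dimension-free
Harnack inequality of Wang \cite{Wan97}. The square root has a simple origin.
By \eqref{H}, moving the starting point by a distance $R$ costs a factor
$e^{R^2/(\kappa r)}$, while \eqref{G} gains a factor $e^{-s/\tau}$. The two
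cancel when $r=s=R\sqrt{\tau/\kappa}$, and the distance to be covered is of
order $\sqrt{S(\mu)}$.

\begin{remark}[Ingredients]
Besides basic stochastic calculus and the ergodicity of \eqref{eq:LD}, we quote
only three textbook facts: \eqref{eq:gap} and \eqref{eq:BE} for the Langevin
dynamics, and the Brascamp--Lieb inequality for the Proximal Sampler. Both
Harnack inequalities are proved below. The individual devices are not new.
Harnack inequalities were already combined with concentration in \cite{Wan97},
the second step in the proof of Theorem~\ref{th:overlap} is the separation
argument of Gromov and Milman \cite{GM83}, and good sets of starting points
were built from the spectral gap by Basu, Hermon and Peres \cite{BHP17}. What
we contribute is their use as a direct route to the mixing window.
\end{remark}

\section{Proofs}

\subsection{Mixing from a small overlap}

\begin{proof}[Proof of Theorem~\ref{th:overlap}]
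We may assume that $S(\mu)<\infty$. Also $S(\mu)>0$, because a Dirac mass is at
distance $1$ from $\pi$. Put $R:=2\sqrt{S(\mu)/\eps}$, so that
$R^2/\kappa=\rho^2/\tau$. Fix a Borel set $A$, and let
$f:=\mathbf 1_A-\pi(A)$ and $g:=P_sf$.

\emph{A good set.} By stationarity and \eqref{G}, we have
$\int P_r(g^2)\,\dd\pi=\Var_\pi(g)\le\frac14e^{-s/\tau}$. By Markov's
inequality, the set
\[
D\;:=\;\Big\{y\in\R^d:\ P_r(g^2)(y)\le\frac{e^{-s/\tau}}{2\eps}\Big\}
\]
satisfies $\pi(D)>1-\eps/2$. Since $\TV(\mu,\pi)\le1-\eps$, it follows that
$\mu(D)>\eps/2$.

\emph{Most points are close to it.} Let $F:=\{x:\dist(x,D)\ge R\}$. The
function $\varphi:=\dist(\cdot,D)\wedge R$ is $1$-Lipschitz, vanishes on $D$
and equals $R$ on $F$. If $m$ is its mean under $\mu$, then
\[
S(\mu)\;\ge\;\Var_\mu(\varphi)\;\ge\;\mu(D)\,m^2+\mu(F)\,(R-m)^2
\;\ge\;\big(\mu(D)\wedge\mu(F)\big)\frac{R^2}{2}.
\]
Thus $\mu(D)\wedge\mu(F)\le\eps/2$, which forces $\mu(F)\le\eps/2$.

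\emph{Close points are good.} If $x\notin F$, there is $y\in D$ with
$|x-y|<R$. Applying \eqref{H} to $g$ and using our assumptions on $r$ and $s$,
we get
\[
\big(P_{r+s}f(x)\big)^2\;\le\;e^{R^2/(\kappa r)}\,P_r(g^2)(y)
\;\le\;\frac{e^{(\rho-s)/\tau}}{2\eps}\;\le\;\frac{\eps^2}{4}.
\]
On $F$, we simply use $|P_{r+s}f|\le1$. Altogether,
\[
|\mu P_{r+s}(A)-\pi(A)|\;\le\;\int|P_{r+s}f|\,\dd\mu
\;\le\;\frac\eps2+\mu(F)\;\le\;\eps .\qedhere
\]
\end{proof}

To apply this at time $\tmix(\mu_0,1-\eps)$, we need to know how fast the
spread constant grows. Call a Markov kernel $K$ on $\R^d$ \emph{non-expanding}
if, for all $x,y\in\R^d$, the laws $K(x,\cdot)$ and $K(y,\cdot)$ have a
coupling $(Z,Z')$ with $|Z-Z'|\le|x-y|$ almost surely. The next observation is
standard; compare \cite{Oll09}.

\begin{lemma}[Growth of the spread]\label{lm:spread}
If $K$ is non-expanding and $\cpi{K(x,\cdot)}\le c$ for all $x$, then
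$S(\mu K)\le S(\mu)+c$ for all $\mu\in\pp(\R^d)$.
\end{lemma}

\begin{proof}
If $\varphi$ is bounded and $1$-Lipschitz, then so is $K\varphi$. By the law of
total variance,
\[
\Var_{\mu K}(\varphi)\;=\;\Var_\mu(K\varphi)
+\int\Var_{K(x,\cdot)}(\varphi)\,\mu(\dd x)\;\le\;S(\mu)+c.\qedhere
\]
\end{proof}

In both theorems, the second line will follow from the first one, from
$S\le C_{\mathrm P}$, and from the elementary bounds
\begin{equation}\label{eq:elem}
\sqrt{\frac{a+2b}{\eps}}\;\le\;\frac{\sqrt a+\sqrt b}{\eps},
\qquad
\log\frac2{\eps^3}\;\le\;3\log\frac e\eps\;\le\;\frac3\eps
\qquad\big(a,b\ge0,\ 0<\eps\le\tfrac12\big).
\end{equation}

\subsection{Cutoff for the Langevin dynamics}

Let $(P_t)_{t\ge0}$ be the semigroup of \eqref{eq:LD}. We quote the decay of
the variance and the local Poincar\'e inequality of Bakry and \'Emery
\cite[Theorems~4.2.5 and~4.7.2]{BGL14}: for all $t\ge0$, $f\in L^2(\pi)$ and
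$x\in\R^d$,
\begin{align}
\Var_\pi(P_tf)&\;\le\;e^{-2t/\cpi{\pi}}\,\Var_\pi(f),\label{eq:gap}\\
\cpi{P_t(x,\cdot)}&\;\le\;2t.\label{eq:BE}
\end{align}
We also recall Wang's inequality \cite{Wan97}, together with its proof by
coupling \cite{ATW06}.

\begin{lemma}[Harnack inequality for the Langevin dynamics]\label{lm:HLD}
Each $P_t$ is non-expanding, and \eqref{H} holds with $\kappa=2$.
\end{lemma}

\begin{proof}
Let $X$ solve \eqref{eq:LD} from $x$. Let $Y$ start from $y$ and solve the same
equation, with the same Brownian motion, but with an extra drift $\xi_u$ of
norm $v\ge0$ pointing towards $X_u$. When $Y$ meets $X$, we switch this drift
off and keep $Y=X$. Since $V$ is convex, $\frac{\dd}{\dd u}|X_u-Y_u|\le-v$
before the meeting time. The choice $v=0$ proves the first claim.

The choice $v=|x-y|/t$ gives $Y_t=X_t$. Set
$N_t:=\frac1{\sqrt2}\int_0^t\xi_u\cdot\dd B_u$ and
$M:=e^{-N_t-\langle N\rangle_t/2}$, and note that
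$\langle N\rangle_t\le|x-y|^2/(2t)$. By Girsanov's theorem, $Y$ is a Langevin
diffusion started from $y$ under the probability measure with density $M$.
Hence, by Cauchy--Schwarz,
\[
\big(P_tf(x)\big)^2\;=\;\E[f(Y_t)]^2\;\le\;\E[M^{-1}]\;\E[Mf(Y_t)^2]
\;=\;\E[M^{-1}]\;P_t(f^2)(y).
\]
Finally,
$\E[M^{-1}]=\E\big[e^{N_t-\langle N\rangle_t/2}\,e^{\langle N\rangle_t}\big]
\le e^{|x-y|^2/(2t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LD}]
By \eqref{eq:gap} and Lemma~\ref{lm:HLD}, Theorem~\ref{th:overlap} applies to
$\mu:=\mu_{t_0}$ with $\tau=\cpi{\pi}/2$ and $\kappa=2$. Taking the smallest
admissible $r$ and $s$, we obtain
\[
\wmix(\mu_0,\eps)\;\le\;r+s\;=\;2\sqrt{\frac{\cpi{\pi}\,S(\mu_{t_0})}{\eps}}
+\frac{\cpi{\pi}}2\log\frac2{\eps^3}.
\]
Lemma~\ref{lm:spread} and \eqref{eq:BE} give $S(\mu_{t_0})\le S(\mu_0)+2t_0$,
and we conclude with \eqref{eq:elem}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
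For $\eta<\eps\wedge\frac12$, we have $\tmix(\mu_0,\eta)\ge\tmix(\mu_0,\eps)$,
so Theorem~\ref{th:LD} (or Theorem~\ref{th:PS}) shows that
$\wmix(\mu_0,\eta)=o(\tmix(\mu_0,\eta))$. If moreover
$\eta\le\delta\wedge(1-\delta)$, then $\tmix(\mu_0,\delta)$ and
$\tmix(\mu_0,1-\delta)$ both lie between $\tmix(\mu_0,1-\eta)$ and
$\tmix(\mu_0,\eta)$.
\end{proof}

\subsection{Cutoff for the Proximal Sampler}

We now check the same properties for $P=GQ$, working directly with the kernels
\eqref{eq:PS}. The first lemma is a special case of a bound of Khudiakova, Maas
and Pedrotti \cite{KMP24}, which was applied to the backward step in
\cite{Ped26}.

\begin{lemma}[Coupling]\label{lm:coupling}
The kernels $G$ and $Q$ are non-expanding.
\end{lemma}

\begin{proof}
For $G$, use a translation. For $Q$, let $Z$ and $Z'$ be the Langevin dynamics
with targets $Q(x,\cdot)$ and $Q(y,\cdot)$, both started at $0$ and driven by
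the same Brownian motion. Since $V$ is convex, $\Delta:=Z-Z'$ satisfies
\[
\frac{\dd}{\dd t}|\Delta_t|^2
\;\le\;\frac2h\big(\Delta_t\cdot(x-y)-|\Delta_t|^2\big)
\;\le\;\frac1h\big(|x-y|^2-|\Delta_t|^2\big).
\]
Hence $|\Delta_t|\le|x-y|$ for all $t$, and any weak limit point of
$(Z_t,Z'_t)$ as $t\to\infty$ is a suitable coupling.
\end{proof}

The Harnack inequality follows by an induction on the number of steps. This is
the shifting argument of Altschuler and Chewi \cite{AC23}, written for test
functions.

\begin{lemma}[Harnack inequality for the Proximal Sampler]\label{lm:HPS}
The semigroup $(P^k)_{k\in\N}$ satisfies \eqref{H} with $\kappa=h$.
\end{lemma}

\begin{proof}
The density of $\gamma_{x,h}$ with respect to $\gamma_{y,h}$ has squared
$L^2(\gamma_{y,h})$-norm $e^{|x-y|^2/h}$. By Cauchy--Schwarz,
\[
\big(Pf(x)\big)^2\;\le\;e^{|x-y|^2/h}\,G\big[(Qf)^2\big](y)
\;\le\;e^{|x-y|^2/h}\,P(f^2)(y),
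\]
which is the case $k=1$. Suppose that the claim holds for some $k\ge1$. The
functions $u:=(P^kf)^2$ and $v:=P^k(f^2)$ then satisfy
$u(z)\le e^{|z-y|^2/(kh)}v(y)$ for all $z,y$. By Lemma~\ref{lm:coupling}, this
relation passes to $(Qu,Qv)$, and then to $(Pu,Pv)$. Together with the case
$k=1$ applied to $P^kf$, this gives, for every $z\in\R^d$,
\[
\big(P^{k+1}f(x)\big)^2\;\le\;e^{|x-z|^2/h}\,Pu(z)
\;\le\;\exp\Big(\frac{|x-z|^2}{h}+\frac{|z-y|^2}{kh}\Big)\,P^{k+1}(f^2)(y).
\]
For $z=(kx+y)/(k+1)$, the exponent equals $|x-y|^2/((k+1)h)$.
\end{proof}

The spectral gap is known, with twice the rate given below \cite{CCSW22}. The
forward step alone is enough for our purpose.

\begin{lemma}[Spectral gap of the Proximal Sampler]\label{lm:GPS}
The semigroup $(P^k)_{k\in\N}$ satisfies \eqref{G} with $\tau=\hatcpi{\pi}$.
\end{lemma}

\begin{proof}
Let $g:=Qf$ and $W\sim\gamma_{0,h}$. For any unit vector $\theta$, we have
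$h\,\theta\cdot\nabla Gg(x)=\mathrm{Cov}(g(x+W),\theta\cdot W)$. Thus
$h|\nabla Gg(x)|^2\le\Var_{G(x,\cdot)}(g)$, by Cauchy--Schwarz. Using Jensen's
inequality, the law of total variance and the Poincar\'e inequality for $\pi$,
we find
\begin{align*}
\Var_\pi(f)\;\ge\;\Var_{\pi G}(g)
&\;\ge\;\Var_\pi(Gg)+h\int|\nabla Gg|^2\,\dd\pi\\
&\;\ge\;\Big(1+\frac h{\cpi{\pi}}\Big)\Var_\pi(Pf).
\end{align*}
Now iterate, noting that
$(1+h/\cpi{\pi})^{-1}=1-1/\hatcpi{\pi}\le e^{-1/\hatcpi{\pi}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:PS}]
By Lemmas~\ref{lm:HPS} and~\ref{lm:GPS}, Theorem~\ref{th:overlap} applies to
$\mu:=\mu_{k_0}$ with $\tau=\hatcpi{\pi}$ and $\kappa=h$. Taking the smallest
admissible integers $r$ and $s$, we obtain
\[
\wmix(\mu_0,\eps)\;\le\;r+s\;\le\;
4\sqrt{\frac{\hatcpi{\pi}\,S(\mu_{k_0})}{h\,\eps}}
+\hatcpi{\pi}\log\frac2{\eps^3}+2 .
\]
The Brascamp--Lieb inequality \cite{BL76} implies that a probability density
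$e^{-U}$ with $\nabla^2U\succcurlyeq I_d/h$ has Poincar\'e constant at most
$h$. This covers all the measures $G(x,\cdot)$ and $Q(y,\cdot)$. By
Lemmas~\ref{lm:spread} and~\ref{lm:coupling}, each half-step therefore adds at
most $h$ to the spread constant, so that $S(\mu_{k_0})\le S(\mu_0)+2k_0h$. We
conclude with \eqref{eq:elem} and the bound $2\le\hatcpi{\pi}/\eps$.
\end{proof}

\end{document}
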